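# The stability manifold of coherent systems on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a curve of genus $g\ge1$. Feyzbakhsh and Novik classified the stability conditions on the derived category of coherent systems on $C$ for which both $[\mathcal O_C\to0]$ and all the objects $[0\to\mathcal O_x]$ are stable. In every genus, we give the classification under either hypothesis alone. For curves of genus $1$ or $2$, plane quartics, and intersections of three quadrics in $\mathbb P^4$, we determine the entire stability manifold and prove that it is contractible. The same description fails for every hyperelliptic curve of genus at least $4$.

## 1. Introduction

Throughout, $C$ is a smooth connected complex projective curve of genus $g\ge1$, with structure sheaf $\mathcal O$ and canonical bundle $\omega$. Let $\mathcal T_C$ be the abelian category of coherent systems $[\mathcal O\otimes V\xrightarrow{\varphi}E]$, with $\varphi$ arbitrary, and let $\mathcal D$ be its bounded derived category. Numerical classes are triples $(r,d,n)=(\operatorname{rk}E,\deg E,\dim V)$. Put
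$$I=[\mathcal O\to0],\qquad P=[\mathcal O\xrightarrow{\rm id}\mathcal O],\qquad j_*F=[0\to F].$$
The category $\mathcal D$ has a Serre functor $S$, and a duality $\mathbb D$ exchanging $I$ and $P$. Both act on the manifold $\operatorname{Stab}(\mathcal D)$ of numerical stability conditions with the support property.

Write $\operatorname{Stab}_T$ for the locus where an object $T$ is stable, and $\operatorname{Stab}^{\rm Geo}$ for the locus where every $j_*\mathcal O_x$ is stable. The main theorem of Feyzbakhsh and Novik [FN] says that, up to the action of $\widetilde{\rm GL}:=\widetilde{\rm GL}{}^+(2,\mathbb R)$, each point of $\operatorname{Stab}_I\cap\operatorname{Stab}^{\rm Geo}$ has one of two forms.

- **Type A (gluing).** Glue the stability condition on $\langle I\rangle$ for which $I$ has phase $1$ and charge $-1$ to a stability condition on $j_*\mathcal D(C)$ with heart $\operatorname{Coh}^\theta$, where $\theta<\frac12$. Here $\operatorname{Coh}^\theta=\mathcal P_\mu(\theta,\theta+1]$, and $\mathcal P_\mu$ is the slicing of $Z_\mu=-\deg+i\operatorname{rk}$.
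- **Type B (tilting by $d/r$).** Take $\sigma_{b,w}=(\mathcal A(b),Z_{b,w})$ with $w>\Phi_C(b)$. Here $\mathcal A(b)=\langle\mathbb F^b[1],\mathbb T^b\rangle$ is the tilt of $\mathcal T_C$ at slope $d/r=b$, and $Z_{b,w}=-n+wr+i(d-br)$. The function $\Phi_C$ is the least upper semicontinuous function with $h^0(F)/\operatorname{rk}F\le\Phi_C(\mu(F))$ for all semistable bundles $F$.

Our first result removes the hypothesis on the points.

**Theorem 1.1** (= Theorem 3.1). *Up to $\widetilde{\rm GL}$, the locus $\operatorname{Stab}_I$ consists exactly of Type A, Type B, and the image of Type A under $S\mathbb D$. It is contractible.*

Removing the hypothesis on $I$ requires a new family. For $\lambda>0$, call $T\in\mathcal T_C$ of positive rank *$\lambda$-balanced* if $n(T)=\lambda r(T)$ and $n\le\lambda r$ on all subobjects. For $w>0$, define the *gonality function*
$$\Psi_C(w)=\lim_{\epsilon\to0}\ \inf\{d(T)/r(T)\ :\ T\text{ is }\lambda\text{-balanced},\ |\lambda-w|<\epsilon\}\in[0,\infty].$$

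- **Type D (tilting by $n/r$).** Let $\mathbb S^w\subset\mathcal T_C$ consist of the objects with $n>wr$ on all nonzero quotients, and $\mathbb G^w$ of those with $n\le wr$ on all subobjects. For $w>0$ and $b<\Psi_C(w)$, put
$$\tau_{b,w}=(\mathcal C(w),\,iZ_{b,w}),\qquad \mathcal C(w)=\langle\mathbb G^w,\mathbb S^w[-1]\rangle.$$

**Theorem 1.2** (= Theorem 4.1). *Every $\tau_{b,w}$ is a stability condition. Up to $\widetilde{\rm GL}$, the locus $\operatorname{Stab}^{\rm Geo}$ consists exactly of Type A, its image under $\mathbb D$, and Type D. It is contractible.*

This locus was known for $g=1$, where it consists of Types A, B and a second gluing, called Type C [FN, Theorem 8.1]. We show that this list is incomplete for every curve of genus $g\ge2$ (Corollary 4.6). We also determine which $\sigma_{b,w}$ are geometric, which corrects a formula in [FN, Corollary 1.2] (Proposition 4.5).

For four families of curves we remove both hypotheses.

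**Theorem 1.3** (= Theorem 5.1). *Suppose that $g\le2$, or that $C$ is a plane quartic, or that $C$ is a complete intersection of three quadrics in $\mathbb P^4$. Then*
$$\operatorname{Stab}(\mathcal D)=\bigcup_{k\in\mathbb Z}S^k(\operatorname{Stab}_I),\tag{1.1}$$
*and $\operatorname{Stab}(\mathcal D)$ is contractible, in particular connected.*

Together with Theorem 1.1, this lists all stability conditions for the general curve of genus $1$, $2$, $3$ or $5$. Some hypothesis on $C$ is needed.

**Theorem 1.4** (= Theorem 6.1). *Equality (1.1) fails for every hyperelliptic curve of genus $g\ge4$.*

For curves outside Theorem 1.3 we do not determine the whole manifold, and its connectedness remains open.

### 1.1. Related work

The problem of describing $\operatorname{Stab}(\mathcal D)$ is also raised by Alexeev and Kuznetsov [AK], whose model of $\mathcal D$ in genus five we use. Further tilted families appear in [JRV], degenerations in genus four in [Vi], and applications of Type B to Butler's conjecture in [FNO]. Holomorphic triples are treated in [MRR]. Stability manifolds of smooth projective varieties can be disconnected [No], so the connectedness in Theorem 1.3 is not formal.

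Several of our tools have earlier sources. The study of triangles $X\to T\to Y$ with $\operatorname{Hom}^{\le0}(X,Y)=0$ goes back to [GKR, Ma], and was applied to $T=I$ in [FN, Section 7] for geometric stability conditions. Section 4 follows the pattern of [Br, Section 10], with $\Psi_C$ in the role of the Le Potier function of [FLZ]. Quotients by stable objects occur in [BPPW], and deformations with fixed imaginary part are studied systematically in [Li].

### 1.2. Organization of the paper

Section 2 collects background. Sections 3, 4, 5 and 6 prove Theorems 1.1, 1.2, 1.3 and 1.4, respectively.

## 2. The derived category and its stability conditions

The facts in §2.1 and §2.2 are taken from, or follow directly from, [FN, Section 2] and [AK].

### 2.1. Morphisms

An object $T\in\mathcal D$ is determined by a complex of vector spaces $V_T$, an object $E_T\in\mathcal D(C)$, and a morphism $\varphi:\mathcal O\otimes V_T\to E_T$. Let $Q_T=\operatorname{cone}\varphi$. Then
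$$\begin{aligned}R\mathrm{Hom}(P,T)&=V_T,& R\mathrm{Hom}(j_*F,T)&=R\mathrm{Hom}(F,E_T),\\ R\mathrm{Hom}(T,I)&=V_T^\vee,& R\mathrm{Hom}(T,j_*F)&=R\mathrm{Hom}(Q_T,F),\end{aligned}$$
and there is an exact triangle
$$R\mathrm{Hom}(T,T')\to R\mathrm{Hom}(V_T,V_{T'})\oplus R\mathrm{Hom}(E_T,E_{T'})\to R\mathrm{Hom}(V_T,R\Gamma(E_{T'})).\tag{2.1}$$
The category $\mathcal T_C$ has homological dimension two. For $T,T'\in\mathcal T_C$,
$$\operatorname{Ext}^2(T,T')^\vee=\operatorname{Hom}(E_{T'},\ker\varphi_T\otimes\omega),\qquad\chi(T,T)=(1-g)r^2+n(n-d+(g-1)r).\tag{2.2}$$
For a sheaf $F$, put $\widehat F=[\mathcal O\otimes H^0(F)\to F]$. Then $R\mathrm{Hom}(I,\widehat F)=H^1(F)[-2]$ and $\operatorname{Hom}(\widehat F,\widehat F')=\operatorname{Hom}(F,F')$. There is also an exact sequence
$$0\to\operatorname{Ext}^1(\widehat F,\widehat F')\to\operatorname{Ext}^1(F,F')\to\operatorname{Hom}(H^0(F),H^1(F'))\to\operatorname{Ext}^2(\widehat F,\widehat F')\to0.\tag{2.3}$$

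### 2.2. Serre functor and duality

We have $SP=I$ and $E_{ST}=Q_T\otimes\omega[1]$. The functor $\Theta=S[-2]$ is left t-exact, since $\mathcal T_C$ has homological dimension two. If $T=[\mathcal O\otimes V\to E]\in\mathcal T_C$ has $\varphi$ surjective with kernel $N$, then
$$\begin{gathered}\mathcal H^0(\Theta T)=\widehat{N\otimes\omega},\qquad\mathcal H^2(\Theta T)=I\otimes H^1(E\otimes\omega),\\ \mathcal H^1(\Theta T)=I\otimes\operatorname{coker}\big(V\otimes H^0(\omega)\to H^0(E\otimes\omega)\big).\end{gathered}\tag{2.4}$$
In particular $\Theta I=\widehat\omega$. The duality is $\mathbb DT=[\mathcal O\otimes V_T^\vee\to Q_T^\vee[1]]$. It satisfies $\mathbb DS=S^{-1}\mathbb D$, fixes $j_*\mathcal O_x$, and sends $(r,d,n)$ to $(n-r,d,n)$.

**Lemma 2.1.** *If $H^*(V_T)\to H^*(C,E_T)$ has a kernel in degree $k$, then $I[-k]$ is a direct summand of $T$. If $Q_T\in\mathcal D^{\le k-2}(C)$ and $H^k(V_T)\ne0$, then $P[-k]$ is a direct summand of $T$.*

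*Proof.* For the first claim, split the kernel off $V_T$. The second claim is the first applied to $\mathbb DT$. ∎

### 2.3. Stability conditions

An anti-autoequivalence $\mathbb E$ sends $(\mathcal P,Z)$ to the stability condition with slices $\mathbb E\mathcal P(2-\phi)$ and charge $\overline{Z\circ\mathbb E}$.

Types A and B are stability conditions, and $\sigma_{b,w}$ is of Type A when $b<0$ [FN, Theorem 3.3, Proposition 4.3, Corollary 4.4]. On the orbit $U_A$ of Type A, the objects $I$, $j_*\mathcal O_x$ and $j_*\mathcal O$ are stable. Their masses and their phases $\phi_1,\phi_2,\phi_3$ are coordinates on $U_A$, subject only to
$$\phi_1-1<\phi_3<\phi_2<\phi_3+1.\tag{2.5}$$

We use the openness of stability [Br, Section 9] and the following form of the deformation theorem [Ba, Theorem 1.2]. Let $q$ be a quadratic form that is nonnegative on the $\sigma$-semistable classes. Then every path of central charges which starts at $Z_\sigma$, and whose kernels are $q$-negative definite, lifts to a path of stability conditions starting at $\sigma$.

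**Lemma 2.2.** *The heart is constant along a path on which $\Im Z$ is constant.*

*Proof.* Let $\sigma,\tau$ have the same $\Im Z$ and slicings at distance less than $\frac14$. Take $T\in\mathcal P_\sigma(0,1]$. The truncation triangle shows that the part of $T$ with $\tau$-phases $>1$ lies in $\mathcal P_\tau(1,\frac54)\cap\mathcal P_\sigma(\frac34,1]$. Likewise, the part with $\tau$-phases $\le0$ lies in $\mathcal P_\tau(-\frac14,0]\cap\mathcal P_\sigma(0,\frac14)$. Both parts vanish, by the sign of $\Im Z$. So one heart contains the other, and they are equal. ∎

## 3. The locus where $[\mathcal O\to0]$ is stable

In this section we pass to the quotient $\mathcal D/\langle I\rangle=\mathcal D(C)$ to prove the following.

**Theorem 3.1.** *Up to $\widetilde{\rm GL}$, the locus $\operatorname{Stab}_I$ consists exactly of Type A, Type B, and $S\mathbb D(\text{Type A})$. It is contractible.*

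Let $\mathcal U\subset\operatorname{Stab}_I$ be the slice where $I$ has phase $1$ and $Z(I)=-1$. On $\mathcal U$, the number $\Im Z(T)$ depends only on the class of $E_T$. Put $Z_\theta=e^{-i\pi\theta}Z_\mu$.

**Lemma 3.2.** *Let $\mathcal A$ be the heart of $\sigma\in\mathcal U$. There is a bounded t-structure on $\mathcal D(C)$, with heart $\mathcal B$, such that $T\mapsto E_T$ is t-exact and*
$$\mathcal A=\{T:\ E_T\in\mathcal B,\ \operatorname{Hom}^{<0}(T,I)=0=\operatorname{Hom}^{<0}(I,T)\}.\tag{3.1}$$

*Proof.* The subcategory $\langle I\rangle$ and the functor $T\mapsto E_T$ form a recollement. By [BBD, 1.4.12], a t-structure is glued along it if and only if $T\mapsto j_*E_T$ is right t-exact.

Let $T\in\mathcal P(>0)$. Then $V_T=R\mathrm{Hom}(T,I)^\vee$ lies in degrees $\le0$. Since $I$ is simple in $\mathcal A$, the coevaluation $T\to V_T\otimes I$ is surjective on $\mathcal H^0_{\mathcal A}$. Hence its fibre $j_*E_T$ lies in $\mathcal P(>0)$. ∎

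Write $\mathcal A_\theta$ for the glued heart (3.1) with $\mathcal B=\operatorname{Coh}^\theta$. The object $I$ is simple in it.

**Lemma 3.3.** *Let $\mathcal B$ be the heart of a bounded t-structure on $\mathcal D(C)$, and let $y$ be a nonzero real linear form in $(r,d)$ that is nonnegative on $\mathcal B$. There is a unique $\theta$ such that $\mathcal B\subset\mathcal P_\mu[\theta,\theta+1]$ and $y\in\mathbb R_{>0}\,\Im Z_\theta$.*

*Proof.* As $g\ge1$, [GKR, Lemma 7.2] applies: if $X\to F\to Y$ is an exact triangle with $F$ a sheaf and $\operatorname{Hom}^{\le0}(X,Y)=0$, then $X$ and $Y$ are sheaves. It follows that each line bundle $L$ lies in some $\mathcal B[m]$.

Suppose $F[k],F'[k']\in\mathcal B$ for nonzero sheaves $F,F'$. For $L$ very negative, $\operatorname{Hom}(L,F')$ and $\operatorname{Hom}(F,L[1])$ are nonzero. Thus $-k\le m+1\le1-k'$. After a shift, therefore, $\mathcal B=\langle\mathbb F[1],\mathbb T\rangle$ for a torsion pair $(\mathbb T,\mathbb F)$ on $\operatorname{Coh}(C)$.

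Write $y=\alpha d+\beta r$. If $\alpha<0$, then $\mathbb T$ contains no $\mathcal O_x$, so $\mathbb T=0$. A very negative line bundle then contradicts $y|_{\mathbb F}\le0$. Three cases remain.

- If $\alpha>0$, then $\mu^-\ge-\beta/\alpha$ on $\mathbb T$ and $\mu^+\le-\beta/\alpha$ on $\mathbb F$. This gives $\theta\in(0,1)$.
- If $\alpha=0<\beta$, then $\mathbb F$ consists of torsion sheaves. So $\mathbb T$ contains a line bundle, hence every $\mathcal O_x$. Thus $\mathbb F=0$ and $\theta=0$.
- If $\alpha=0>\beta$, then $\mathbb T$ consists of torsion sheaves and $\theta=1$.

Uniqueness holds because $y$ determines $\theta$ modulo $2$. ∎

**Proposition 3.4.** *Every $\sigma\in\mathcal U$ has $\Im Z\ne0$. The number $\theta$ given by Lemma 3.3 for $y=\Im Z$ is continuous in $\sigma$, and $\sigma$ has heart $\mathcal A_\theta$.*

*Proof.* Suppose first that $\Im Z\ne0$. There is a semistable $T$ of phase in $(0,1)$. It has $E_T\neq0$ and remains in the heart near $\sigma$, so $\theta$ changes by at most $1$ near $\sigma$. Since $e^{i\pi\theta}$ is continuous, so is $\theta$.

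If $\Im Z=0$, then for small $\epsilon$ the charges $Z+i\epsilon\,\Im Z_s$, with $s\in\mathbb R/2\mathbb Z$, lift to a loop in $\mathcal U$. On this loop $\theta$ would be a continuous real lift of $s$, which is impossible.

Finally, fix $T\in\mathcal A$. Choose $\sigma'\in\mathcal U$ with $\theta'>\theta$, so close to $\sigma$ that $T\in\mathcal P_{\sigma'}(0,2]$. Then $E_T\in\mathcal P_\mu(\ge\theta')$. Hence $\mathcal B\subset\operatorname{Coh}^\theta$, and the two hearts agree. ∎

*Proof of Theorem 3.1.* By Proposition 3.4, each orbit in $\operatorname{Stab}_I$ has a unique representative
$$\big(\mathcal A_\theta,\ -n+t\,\Re Z_\theta+i\,\Im Z_\theta\big).\tag{3.2}$$
Thus $\operatorname{Stab}_I\cong\widetilde{\rm GL}\times\Omega$ for an open set $\Omega$ in the $(\theta,t)$-plane. We find its fibres over $\theta$.

**Case (I): $\theta<\frac12$.** The Type A heart satisfies the conditions in (3.1), so it equals $\mathcal A_\theta$. The values $t>0$ give Type A. For a dense set of $\theta$ there is $F\in\operatorname{Coh}^\theta$ with $Z_\theta(F)\in\mathbb R_{<0}$, and $j_*F\in\mathcal A_\theta$ forces $t>0$. As $\Omega$ is open, $t>0$ is necessary for all $\theta<\frac12$.

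**Case (II): $0<\theta<1$.** Put $b=-\cot\pi\theta$ and $w=t/\sin\pi\theta$. Again (3.1) gives $\mathcal A(b)=\mathcal A_\theta$, and the charge in (3.2) is equivalent to $Z_{b,w}$. So the values $w>\Phi_C(b)$ occur and give Type B. Conversely, if $F$ is semistable of slope $b$, then $\widehat F[1]\in\mathcal A(b)$ forces $w>h^0(F)/\operatorname{rk}F$. Openness of $\Omega$ then gives $w>\Phi_C(b)$.

**Case (III): $\theta\ge1$.** The involution $S\mathbb D$ fixes $I$ and preserves $\mathcal U$. We have $E_{S\mathbb DT}[-1]=E_T^\vee\otimes\omega[1]$. The functor $F\mapsto F^\vee\otimes\omega[1]$ acts on $\mu$-phases by a decreasing homeomorphism $\rho$, with $\rho(1)=1$ and $\rho(\phi+1)=\rho(\phi)-1$. Hence $S\mathbb D$ replaces $\theta$ by $\rho(\theta)-1$. Indeed, $\Im Z$ gives this modulo $2$, and an object of phase in $(0,1)$ fixes the lift.

So $S\mathbb D$ exchanges the ranges $\theta\ge1$ and $\theta\le0$. It carries $j_*\mathcal D(C)$ to $I^\perp$, on which $n=\chi(E)$. The condition of Case (I) therefore becomes $t>-\chi(v)$, where $v$ is the real class on $C$ with $Z_\theta(v)=-1$.

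This proves the classification. Every fibre of $\Omega$ is a half-line $(t_\theta,\infty)$. An open subset of the plane with nonempty convex fibres over an interval has a continuous section and retracts onto it. So $\Omega$ is contractible. ∎

## 4. Geometric stability conditions

In this section we assume only that the points are stable.

**Theorem 4.1.** *For $w>0$ and $b<\Psi_C(w)$, the pair $\tau_{b,w}$ is a stability condition. Up to $\widetilde{\rm GL}$, the locus $\operatorname{Stab}^{\rm Geo}$ consists exactly of Type A, $\mathbb D(\text{Type A})$ and Type D. It is contractible.*

Note first that $(\mathbb S^w,\mathbb G^w)$ is a torsion pair. The torsion part of $T$ is the subobject $[\mathcal O\otimes V'\to\varphi(\mathcal O\otimes V')]$ that maximises $n-wr$, with $\dim V'$ minimal.

Call $T\in\mathcal T_C$ *generically generated* if $\operatorname{coker}\varphi$ is torsion. Such an object has $d\ge0$. Balanced objects and objects of $\mathbb S^w$ are generically generated.

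**Lemma 4.2.** *For $\sigma\in\operatorname{Stab}^{\rm Geo}$, the phase $\phi_x$ of $j_*\mathcal O_x$ does not depend on $x$.*

*Proof.* Otherwise $\phi_y\ge\phi_x+2$ for some $x,y$. Take the triangle $X\to j_*\mathcal O\to Y$ with $X\in\mathcal P(>\phi_x)$ and $Y\in\mathcal P(\le\phi_x)$. Then $\operatorname{Hom}^{\le0}(Q_X,\mathcal O_x)=0$ and $\operatorname{Hom}^{\le1}(\mathcal O_y,E_Y)=0$. So, at the generic point, $Q_X$ lies in negative degrees and $E_Y$ in positive degrees.

The first map of the triangle $E_X\to\mathcal O\to E_Y$ factors through $Q_X$. Hence both maps vanish generically, which is absurd. ∎

Normalise $\sigma=(\mathcal A,Z)$ so that the points have phase $1$ and charge $-1$. There are three cases.

**Case (I): $I$ is stable of phase $\le1$.** In the coordinates (3.2), some $\mathcal O_x[-k]$ with $k\ge1$ lies in $\operatorname{Coh}^\theta$, or else $\theta=0$. So $\theta\le0$ and $\sigma\in U_A$.

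**Case (II): $P$ is stable of phase $\ge2$.** Then $\mathbb D\sigma$ is in Case (I).

**Case (III): neither holds.** This is the subject of the next proposition.

**Proposition 4.3.** *In Case (III), $\sigma$ is equivalent to $\tau_{b,w}$ for some $w>0$ and $b<\Psi_C(w)$.*

*Proof.* Let $T\in\mathcal A$ be stable and not a point. Comparing phases with the points gives $E_T\in\mathcal D^{\ge0}(C)$ and $Q_T\in\mathcal D^{\le0}(C)$. If $T$ has phase $1$, then moreover $Q_T\in\mathcal D^{\le-1}(C)$. Since Cases (I) and (II) are excluded, Lemma 2.1 shows that $T$ has cohomology only in degrees $0,1$, and only in degree $0$ if its phase is $1$.

Thus $\mathcal A=\langle\mathbb G,\mathbb S[-1]\rangle$ for a torsion pair $(\mathbb S,\mathbb G)$ on $\mathcal T_C$, and $\mathcal P(1)\subset\mathcal T_C$. Nonzero objects of $\mathbb S$ have $\varphi$ surjective and $\Im Z<0$.

If $\mathbb S=0$, then $I$ is simple in $\mathcal A$ and we are in Case (I). Otherwise $I$ is a quotient of an object of $\mathbb S$, so $I\in\mathbb S$. Also $j_*L\in\mathbb G$ for every line bundle $L$. Hence $\Im Z=\beta(wr-n)$ with $\beta>0$ and $w\ge0$. If $w=0$, then $Z(j_*L)>0$ for $\deg L\ll0$, which is impossible.

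The sign of $\Im Z$ gives $\mathbb S\subset\mathbb S^w$ and $\mathbb G\subset\mathbb G^w$, so $\mathcal A=\mathcal C(w)$. After a shear and a rescaling, $Z=-d+br+i(wr-n)=iZ_{b,w}$.

A $w$-balanced object lies in $\mathcal A$ and has $\Im Z=0$, so it satisfies $d>br$. Case (III) is characterised by $\phi^-(I)>1$ and $\phi^+(P)<2$, so it is an open condition. The same inequality therefore holds for all nearby $(b,w)$, which gives $b<\Psi_C(w)$. ∎

For $b<0<w$, rotating $\sigma_{b,w}\in U_A$ by $\frac12$ gives a stability condition in Case (III). So $\tau_{b,w}$ exists in this range. The next estimate lets us increase $b$.

**Lemma 4.4.** *Let $b<0$ and $b<c<\Psi_C(w)$. There is a constant $K$ such that, for every $\tau_{b,w}$-semistable $T$, the class of either $T$ or $T[1]$ satisfies*
$$r\ge-K|n-wr|,\qquad d-cr\ge-K|n-wr|.$$

*Proof.* Choose $\delta>0$ such that $d\ge cr$ for $\lambda$-balanced objects with $|\lambda-w|<\delta$. Then
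$$d-cr\ge-K_0|n-wr|,\qquad K_0=|c|/\delta,\tag{4.1}$$
holds for all balanced objects and all rank zero objects of $\mathcal T_C$.

A generically generated object has a Harder–Narasimhan filtration for $n/r$. Its first factor is the maximal rank zero subobject, and the others are balanced. For objects of $\mathbb G^w$ all factors have $n-wr\le0$, and for objects of $\mathbb S^w$ all factors have $n-wr\ge0$. So (4.1) holds for all generically generated objects of $\mathbb G^w$ and of $\mathbb S^w$.

Now let $T\in\mathcal C(w)$ be semistable, and put $y=wr(T)-n(T)$. Let $T_1\subset\mathcal H^0(T)$ consist of the whole vector space and the saturation of the image of $\varphi$. Write $\mathcal H^0(T)/T_1=j_*F$ and $T_2=\mathcal H^1(T)$. Then $T$ is filtered in $\mathcal C(w)$ with successive factors $T_1$, $j_*F$, $T_2[-1]$. Each has imaginary part in $[0,y]$. In particular $\operatorname{rk}F\le y/w$.

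Suppose $T$ has phase $\ge\frac12$, so that its quotients have $\Re Z\le0$. For $T_2[-1]$ this reads $d(T_2)\le br(T_2)$, which forces $r(T_2)=d(T_2)=0$. For $T/T_1$ it then reads $\deg F\ge b\operatorname{rk}F$. Together with (4.1) for $T_1$, this proves the claim for $T$.

Suppose $T$ has phase $<\frac12$, so that its nonzero subobjects have $\Re Z>0$. Then $T_1=0$ and $\deg F\le b\operatorname{rk}F$. Together with (4.1) for $T_2$, this proves the claim for $T[1]$. ∎

*Proof of Theorem 4.1.* Let $0\le b'<\Psi_C(w)$. Choose $b<0$ and $c\in(b',\Psi_C(w))$. Let $\Sigma$ be the closure, in the unit sphere, of the normalised $\tau_{b,w}$-semistable classes. By Lemma 4.4, a point of $\Sigma$ with $n=wr$ satisfies $r\ge0$ and $d\ge cr$, up to a common sign. So $(d-br)(d-b'r)>0$ at such a point. By compactness,
$$q=(d-br)(d-b'r)+N(n-wr)^2-\epsilon(r^2+d^2+n^2)$$
is nonnegative on $\Sigma$ for $N\gg0$ and small $\epsilon>0$.

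The form $q$ is negative definite on $\ker Z_{s,w}$ for every $s\in[b,b']$, so the path $iZ_{s,w}$ lifts. By Lemma 2.2 the heart remains $\mathcal C(w)$, in which the points are simple. Hence $\tau_{b',w}\in\operatorname{Stab}^{\rm Geo}$. With Cases (I)–(III), this proves the classification.

The orbit $U_D\cong\widetilde{\rm GL}\times\{b<\Psi_C(w)\}$ of Type D is contractible, and so is $U_A$. The set $U_A$ does not meet Case (II), by (2.5) and the extension $j_*\mathcal O\to P\to I$. In the coordinates (2.5) we thus have
$$U_D\cap U_A=\{\phi_1>\phi_2\},\qquad(U_D\cup U_A)\cap\mathbb DU_A=\mathbb D\{\phi_1>\phi_2-1\}.$$
Both sets are contractible. Hence so is $U_D\cup U_A\cup\mathbb DU_A$. ∎

We close the section by comparing with [FN].

**Proposition 4.5.** *The stability condition $\sigma_{b,w}$ is geometric if and only if $w>\max_{s\le b}\Phi_C(s)$.*

*Proof.* The object $j_*\mathcal O_x$ has charge $i$ and is simple in $\mathcal T_C$. So its proper nonzero quotients in $\mathcal A(b)$ have the form $T[1]$ with $T\in\mathbb F^b$. If the inequality holds, then $n(T)<wr(T)$. These quotients then have phase $>\frac12$, and $j_*\mathcal O_x$ is stable.

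Conversely, let $F$ be semistable with $\mu(F)\le b$ and $h^0(F)\ge w\operatorname{rk}F$. Then $\widehat F[1]\in\mathcal A(b)$ has a stable quotient $T[1]$ of phase $\le\frac12$, with $T\in\mathbb F^b$. Since $\operatorname{Hom}(j_*\mathcal O_x,T[1])=\operatorname{Ext}^1(\mathcal O_x,E_T)\ne0$, the point is not stable. If $\sigma_{b,w}$ is geometric, so is $\sigma_{b+\epsilon,w-\epsilon}$ for small $\epsilon$. Applying the above there gives the inequality. ∎

For example, $F=\omega$ shows that $\sigma_{b,w}$ is not geometric when $b>2g-2$ and $b+1-g<w\le g$. So in the formula for $U_B$ in [FN, Corollary 1.2], the function $\Phi_C(b)$ should be replaced by $\max_{s\le b}\Phi_C(s)$. Their main theorem is unaffected. Where their proof of Theorem 3.3 quotes it to identify the heart for irrational $b$, one can use Proposition 3.4, whose proof is independent of that theorem.

**Corollary 4.6.** *For every curve of genus $g\ge2$ there are geometric stability conditions that are equivalent to none of Types A, B, C.*

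*Proof.* Take $b=2g-1$ and $g<w<g+\frac12$. By Clifford's theorem and Proposition 4.5, $\sigma_{b,w}$ is geometric. A section of $\omega$ gives a surjection $P[1]\to\widehat\omega[1]$ in $\mathcal A(b)$. It destabilises $P[1]$, because $w-g<(w-1)/(2g-1)$. The subobject $I$ destabilises $j_*\mathcal O[1]$.

Hence $\mathbb D\sigma_{b,w}$ is geometric, with both $I$ and $j_*\mathcal O$ unstable. But $I$ is stable in Types A and B, and $j_*\mathcal O$ is stable in Type C. ∎

## 5. The whole stability manifold

In this section $C$ has genus $1$ or $2$, or is a plane quartic, or is a complete intersection of three quadrics in $\mathbb P^4$. We call the objects $S^kI[m]$ the *translates* of $I$.

**Theorem 5.1.** *For every $\sigma\in\operatorname{Stab}(\mathcal D)$, some translate of $I$ is $\sigma$-stable. Moreover, $\operatorname{Stab}(\mathcal D)$ is contractible.*

We will show that any destabilisation of $I$ produces a translate of smaller mass.

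### 5.1. Rigid objects

Call $T$ *rigid* if $\operatorname{Hom}^1(T,T)=0$. We use Mukai's lemma (see [Mu, Section 2] and [KO, Section 2]): if $0\to T'\to T\to T''\to0$ is exact, $T$ is rigid, and $\operatorname{Hom}(T',T'')=0=\operatorname{Ext}^2(T'',T')$, then $T'$ and $T''$ are rigid.

Let $\mathcal R$ be the set of indecomposable sheaves $F$ with $\widehat F$ rigid. By (2.3), these are the indecomposable bundles whose Petri map
$$H^0(F)\otimes H^0(F^\vee\otimes\omega)\to H^0(F\otimes F^\vee\otimes\omega)$$
is surjective. So $\mathcal R$ is preserved by $F\mapsto F^\vee\otimes\omega$. The image of the Petri map contains $\mathrm{id}_F\otimes H^0(\omega)$, and $\omega$ is globally generated. Hence $F$ and $F^\vee\otimes\omega$ are globally generated. In particular $h^0(F),h^1(F)>0$.

**Proposition 5.2.**

(a) *Up to shift, the translates of $I$ are exactly $I$ and the objects $\widehat F$ with $F\in\mathcal R$.*

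(b) *Distinct members of $\mathcal R$ have distinct slopes. If $F,F'\in\mathcal R$ and $\mu(F)<\mu(F')$, then*
$$\operatorname{Ext}^2(\widehat F,\widehat F')=0,\qquad\operatorname{Hom}(F',F)=0,\qquad\hom(F,F')\,h^0(F')>h^0(F).$$

*Proof.* **Genus $1$.** Both $F$ and $F^\vee$ are globally generated, so $\mathcal R=\{\mathcal O\}$. Also $\Theta I=P$.

**Genus $2$ and $3$.** Let $M$ be the cokernel of $\omega^{-1}\to\mathcal O\otimes H^0(\omega)^\vee$. It is stable of slope $2$: it equals $\omega$ for $g=2$, and for $g=3$ see [PR]. The object $\widehat M=\mathbb D\widehat\omega=\Theta^{-1}P$ is exceptional.

Let $F\in\mathcal R$ with $F\ne\mathcal O$. Take the sequence $0\to T'\to\widehat F\to T''\to0$ in which $T'$ is an iterated extension of quotients of $\widehat M$ and $\operatorname{Hom}(\widehat M,T'')=0$. The last condition says that
$$V_{T''}\otimes H^0(\omega)\to H^0(E_{T''}\otimes\omega)\tag{5.1}$$
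is injective, that is, $H^0(\ker\varphi_{T''}\otimes\omega)=0$. As $E_{T'}$ is globally generated, (2.2) gives $\operatorname{Ext}^2(T'',T')=0$. So $T''$ is rigid.

The globally generated bundle $F$ has no summand $\mathcal O$, so $\operatorname{Hom}(E_{T''},\mathcal O)=0$. By Riemann–Roch and (5.1), the class of $T''$ satisfies $gn\le d+(g-1)r$. Then (2.2) gives $\chi(T'',T'')\le-(g-1)(n-r)^2\le0$. A nonzero rigid object of $\mathcal T_C$ has $\chi>0$, so $T''=0$. Therefore $\mu^-(F)\ge2$.

Dually, $\mu^+(F)\le2g-4$ if $F\ne\omega$. This gives $\mathcal R=\{\mathcal O,\omega\}$ for $g=2$. For $g=3$, any other $F$ is semistable of slope $2$. Then $\operatorname{Hom}(M,F)\otimes\widehat M\to\widehat F$ is injective. Its cokernel receives no map from the rigid object $\widehat M$, but is a quotient of $\widehat F=T'$, so it vanishes. Thus $\mathcal R=\{\mathcal O,M,\omega\}$.

For $g=3$, (2.4) and Noether's theorem give $\Theta\widehat\omega=\widehat M$. So in both genera $\Theta$ runs from $I$ through the objects $\widehat F$ in order of decreasing slope, ending at $P$. This proves (a). For (b), a power of $\Theta$ reduces the computation of $R\mathrm{Hom}(\widehat F,\widehat F')$ to the case $\widehat F=P$, and the result is $\mathbb C^g$. The remaining claims follow from stability and from $h^0(F)\le g=h^0(F')$.

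**Genus $5$.** The net of quadrics defines Clifford sheaves $B_k\cong\bigoplus_j\Lambda^{k-2j}\mathbb C^5\otimes\mathcal O_{\mathbb P^2}(j)$, which are invertible bimodules over the algebra $B_0$. By [Ku, Theorem 5.5] and [AK, Section 3], there is an equivalence $\mathcal D\simeq D^b(\operatorname{Coh}(\mathbb P^2,B_0))$ taking $I$ to $B_0$. (In Kuznetsov's decomposition, twisted to read $\langle B_0,\mathcal D(C)\rangle$, a point $x$ corresponds to $B_{-2}/xB_{-3}\cong\mathcal O_{\mathbb P^2}(-1)\oplus\mathcal O_{\mathbb P^2}(-2)^6\oplus\mathcal O_{\mathbb P^2}(-3)$. Its cohomology is one-dimensional, so the gluing object is a shifted line bundle.)

Under this equivalence $\Theta=-\otimes_{B_0}B_{-1}$, so the category of $B_0$-modules has homological dimension two. Clifford multiplication gives $B_{k-1}\hookrightarrow B_k$ and $B_k^{\oplus5}\twoheadrightarrow B_{k+1}$. The space $\operatorname{Ext}^*(B_k,B_l)=H^*(B_{l-k})$ has dimension $h_{l-k}$, where $h_m=2m^2+2m+1$. It sits in degree $0$ if $k\le l$, and in degree $2$ otherwise.

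*Step 1: every rigid $B_0$-module $T\neq0$ is a sum of modules $B_k$.* Write $[T]=\sum a_l[B_l]$ with $a_l\in\mathbb Q$, and put $a=\sum a_l=\operatorname{rk}(T)/16$. For each $k$, expanding both sides gives
$$\chi(T,T)=2a\,\chi(B_k,T)-\Big(\sum_l a_l(2l-2k+1)\Big)^2.$$
So a nonzero rigid module has positive rank and satisfies $\chi(B_k,T)>0$ for all $k$. By Serre duality, Mukai's lemma applies to the torsion submodule of $T$. Hence $T$ is torsion-free.

Let $k$ be maximal with $\operatorname{Hom}(B_k,T)\ne0$. Let $T'\subset T$ be the largest iterated extension of quotients of $B_k$. Then $\operatorname{Hom}(B_k,T/T')=0$, and hence $\operatorname{Hom}(B_k,\Theta(T/T'))=\operatorname{Hom}(B_{k+1},T/T')=0$. By Mukai's lemma, $T'$ and $T/T'$ are rigid.

Since $\chi(B_{k+1},T')>0$ and $\operatorname{Hom}(B_{k+1},T')=0$, Serre duality gives $\operatorname{Hom}(T',B_k)\ne0$. The image of $T'\to\operatorname{Hom}(T',B_k)^\vee\otimes B_k$ is the direct sum of copies of $B_k$ and a module receiving no map from $B_k$. The latter is a quotient of $T'$, so it is zero.

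The kernel $T_1$ of this map has $\operatorname{Hom}(T_1,B_k)=0$. Hence $\operatorname{Ext}^2(B_k,T_1)=\operatorname{Hom}(T_1,B_{k-1})^\vee=0$, and $T_1$ is rigid. By induction on the rank, $T_1$ and $T/T'$ are sums of modules $B_l$. As these have no extensions between them, the same holds for $T$.

*Step 2: every rigid complex $X$ is a sum of shifts of modules $B_k$.* Let $X^i$ be its cohomology modules, and consider the spectral sequence
$$E_2^{p,q}=\bigoplus_i\operatorname{Ext}^p(X^i,X^{i+q})\Rightarrow\operatorname{Hom}^{p+q}(X,X).$$
Only $0\le p\le2$ occurs, so each $X^i$ is rigid and $d_2$ is injective on $E_2^{0,1}$.

Let $k$ be the least index occurring in $X^i$, and $l$ the greatest in $X^{i+1}$. If $k<l$, a nonzero map $X^i\to B_k\to B_l\to X^{i+1}$ is killed by $d_2$, because $\operatorname{Ext}^2(B_k,X^i)=0=\operatorname{Ext}^2(X^{i+1},B_l)$. So $k\ge l$. Thus $\operatorname{Ext}^2(X^{i+1},X^i)=0$ for all $i$, and $X$ splits.

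*Step 3.* By Step 2, each $\widehat F$ with $F\in\mathcal R$ is a translate of $I$. Conversely, let $X=B_k$ with $k<0$, or $X=B_k[-2]$ with $k>0$. As $P=B_1[-2]$, the complex $V_X$ lies in degree $0$. The $\mathcal T_C$-cohomology objects of $X$ are rigid by the same spectral sequence, and no nonzero sheaf on $C$ is rigid. Hence $X\in\mathcal T_C$. Since $\operatorname{Ext}^{\le1}(I,X)=0$, we get $X=\widehat F_k$ with $F_k\in\mathcal R$. This proves (a).

The class of $B_k$ is quadratic in $k$. Its values at $k=-1,0,1$ show that it equals $(k^2,4k^2-4k,h_{-k})$. So $\mu(F_k)=4-4/k$. If $\mu(F_k)<\mu(F_l)$, then $0<k<l$, or $k<l<0$, or $l<0<k$. In each case $\operatorname{Ext}^*(\widehat F_k,\widehat F_l)$ lies in degree $0$, $\operatorname{Ext}^*(\widehat F_l,\widehat F_k)$ lies in degree $2$, and $h_{l-k}h_{-l}>h_{-k}$. This proves (b). ∎

### 5.2. Destabilising triangles

**Proposition 5.3.** *Let $X\to I\to Y$ be an exact triangle with $X,Y\ne0$ and $\operatorname{Hom}^{\le0}(X,Y)=0$. Then $X$ or $Y$ has a translate of $I$ as a direct summand.*

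*Proof.* The objects $X$ and $Y[-1]$ have the same sheaf part $F=\bigoplus F^i[-i]$. Put
$$\Gamma=H^*(C,F)=\Gamma_0\oplus\Gamma_1,\qquad\Gamma_p=\bigoplus_iH^p(F^i).$$
By Lemma 2.1 we may assume that $V=H^*(V_X)$ injects into $\Gamma$. The map $X\to I$ is nonzero, since otherwise $X[1]$ is a summand of $Y$. So $V'=H^*(V_{Y[-1]})$ is a graded hyperplane in $V$, with $V/V'$ in degree $0$. In particular $F\neq0$. By (2.1), the map
$$\alpha_k:\operatorname{Hom}^k(F,F)\to\operatorname{Hom}^k(V,\Gamma/V')$$
is injective for $k=1$ and surjective for $k=0$.

The subspace $\operatorname{Ext}^1(F^i,F^j)\subset\operatorname{Hom}^{j-i+1}(F,F)$ acts on $\Gamma$ through maps $H^0(F^i)\to H^1(F^j)$. Injectivity of $\alpha_1$ and (2.3) show that each $F^i$ is a sum of members of $\mathcal R$. Fix such decompositions. Proposition 5.2 and (2.3) give:

$(\ast)$ If $R\subset F^i$ and $R'\subset F^j$ are summands with $\mu^+(R)\le\mu^-(R')$, then every linear map $H^0(R)\to H^1(R')$ is induced by an element of $\operatorname{Ext}^1(R,R')$.

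**Step 1.** We claim that $V'\cap\Gamma_1=0$ and that $V\to\Gamma_0$ is onto. Suppose $0\ne v\in V'\cap H^1(F^i)$. Apply $(\ast)$ with $R\subset F^i$ of least slope and $R'=F^i$. This gives an element of $\operatorname{Ext}^1(F^i,F^i)$ acting with image $\mathbb Cv$, and it lies in $\ker\alpha_1$.

Similarly, suppose a nonzero functional on $H^0(F^i)$ kills the image of $V$. Then $(\ast)$, with $R=F^i$ and $R'\subset F^i$ of greatest slope, gives a nonzero element killing $V$. Both conclusions contradict the injectivity of $\alpha_1$.

**Step 2.** Put $W=V$ if $V\cap\Gamma_1=0$, and $W=V'$ otherwise. By Step 1, $W$ is the graph of a map $\xi:\Gamma_0\to\Gamma_1$, with components $H^0(F^{i+1})\to H^1(F^i)$.

Suppose $\mu^+(F^{i+1})\le\mu^-(F^i)$ whenever both sheaves are nonzero. By $(\ast)$, $\xi$ is induced by some $e\in\bigoplus\operatorname{Ext}^1(F^{i+1},F^i)$. The automorphism $1-e$ of $F$ carries $W$ to $\Gamma_0$. Hence $X$ or $Y[-1]$ is isomorphic to $\bigoplus\widehat{F^i}[-i]$, and we are done.

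**Step 3.** Otherwise, for some $i$, the part $R=G^{\oplus m}$ of least slope in $F^i$ and the part $R'=G'^{\oplus m'}$ of greatest slope in $F^{i+1}$ satisfy $\mu(G)<\mu(G')$. Here $G,G'\in\mathcal R$. We derive a contradiction.

Regard $f\in\operatorname{Hom}(R,R')$ as an element of $\operatorname{Hom}^1(F,F)$. By $(\ast)$, choose $e_1\in\operatorname{Ext}^1(R,F^i)$ inducing $\xi\circ H^0(f)$, and $e_2\in\operatorname{Ext}^1(F^{i+1},R')$ inducing $H^1(f)\circ\xi$. Then $a_f=f+e_1-e_2$ is nonzero when $f$ is, and
$$a_f(u+\xi u)=fu+\xi fu\qquad(u\in\Gamma_0).$$

*Suppose $W=V$.* Then $V'\subset V$ is cut out by a functional $\ell$ on $H^0(F^0)$. If $\ell\circ H^0(f)=0$, then $a_f\in\ker\alpha_1$. So $f\mapsto\ell\circ H^0(f)$ embeds the nonzero space $\operatorname{Hom}(R,R')$ in $H^0(R)^\vee$. This forces $i+1=0$ and
$$m'\hom(G,G')\le h^0(G).$$
On the other hand, surjectivity of $\alpha_0$ shows that every functional on $H^0(F^0)$ has the form $\ell\circ H^0(a)$ with $a\in\operatorname{End}(F^0)$. Restricting to one summand $G'$ gives $h^0(G')\le\hom(G',F^0)=m'$. The two inequalities contradict Proposition 5.2(b).

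*Suppose $W=V'$.* Then $V=V'\oplus\mathbb Cv$ with $v\in H^1(F^{-1})$. Now $f\mapsto H^1(f)v$ embeds $\operatorname{Hom}(R,R')$ in $H^1(R')$. This forces $i=-1$ and
$$m\hom(G,G')\le h^1(G').$$
Surjectivity of $\alpha_0$, together with $V'\cap\Gamma_1=0$, gives $\operatorname{End}(F^{-1})\,v=H^1(F^{-1})$. Hence $h^1(G)\le\hom(F^{-1},G)=m$. This contradicts Proposition 5.2(b) for the pair $G'^\vee\otimes\omega$, $G^\vee\otimes\omega$. ∎

**Corollary 5.4.** *Every $F\in\mathcal R$ is slope-stable.*

*Proof.* The bundle $F$ is simple. If it is not stable, there is a proper subbundle $F_1\neq0$ with $\operatorname{Hom}(F_1,F/F_1)=0$ and $\mu^-(F_1)\ge\mu(F)\ge\mu^+(F/F_1)$. Since $\widehat F$ is a translate of $I$, Proposition 5.3 applies to $\widehat F_1\to\widehat F\to\widehat F/\widehat F_1$. Neither end contains $I$, so $F_1$ or $F/F_1$ has a summand $G\in\mathcal R$. The resulting nonzero map $G\to F$ or $F\to G$ contradicts Proposition 5.2(b). ∎

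### 5.3. Intersections of the translated loci

**Lemma 5.5.** *Let $F\in\mathcal R$ have $\mu$-phase $\psi\in(0,1)$. The subset of $\Omega$ on which $\widehat F$ is stable has a nonempty half-line $(t',\infty)$ as its fibre over $\theta$ if $|\theta-\psi|<1$. Its other fibres are empty.*

*Proof.* Both $\operatorname{Hom}(\widehat F,I)$ and $\operatorname{Hom}(I,\widehat F[2])$ are nonzero. So if $\widehat F$ is stable, its phase lies in $(-1,1)$, and this gives $|\theta-\psi|<1$.

Conversely, assume this inequality. Put $T=\widehat F$ if $\theta<\psi$, and $T=\widehat F[1]$ otherwise. By (3.1), $T\in\mathcal A_\theta$, and $\operatorname{Hom}(I,T)=0$. If $\theta=\psi$, then also $\operatorname{Hom}(T,I)=0$ and $E_T$ is simple in $\operatorname{Coh}^\theta$. So $T$ is simple, hence stable on the whole fibre.

Let $\theta\ne\psi$, and let $0\neq T'\subsetneq T$. Then $E_{T'}\ne0$. If $E_{T'}=E_T$, the quotient is a sum of copies of $I$, and $T'$ does not destabilise $T$. Otherwise $E_{T'}$ has smaller $\mu$-phase than $E_T$, by Corollary 5.4. The slope function of (3.2) is $(n-t\,\Re Z_\theta)/\Im Z_\theta$. So $T'$ has smaller slope than $T$ exactly when $t$ exceeds a number depending only on the class of $T'$.

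At a fixed $t$, the subobjects of slope at least that of $T$ have bounded mass. By the support property they have finitely many classes. Hence $T$ is stable for $t\gg0$, and stays stable as $t$ increases. ∎

*Proof of Theorem 5.1.* Fix $\sigma$. By the support property, the masses of nonzero objects take only finitely many values below any bound. So some translate of $I$ has least mass. After applying a power of $S$ to $\sigma$, we may assume it is $I$.

Suppose $I$ is not stable. If it is unstable, let $X$ be its first Harder–Narasimhan factor. If it is strictly semistable, fix a stable subobject of the same phase, and let $X$ be the largest subobject that is an iterated extension of it. Then $X\ne I$, because the class of $I$ is primitive.

In both cases we obtain a triangle $X\to I\to Y$ as in Proposition 5.3, in which the masses of $X$ and $Y$ add up to that of $I$. The summand given by that proposition is a translate of smaller mass, a contradiction. This proves (1.1).

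Now consider a finite intersection of the open sets $S^k(\operatorname{Stab}_I)$. Up to a power of $S$, it has the form $\operatorname{Stab}_I\cap\bigcap_j\operatorname{Stab}_{\widehat F_j}$ with $F_j\in\mathcal R$. By Lemma 5.5, it is the product of $\widetilde{\rm GL}$ with an open planar set fibred in half-lines over an interval containing $[0,1]$. So every finite intersection is nonempty and contractible. By the nerve theorem, $\operatorname{Stab}(\mathcal D)$ has the homotopy type of a simplex, and is contractible. ∎

## 6. Hyperelliptic curves

In this section we use Type D to show that (1.1) does not hold in general. Let $C$ be hyperelliptic of genus $g\ge4$, with double cover $\pi:C\to\mathbb P^1$. Put $H=\pi^*\mathcal O_{\mathbb P^1}(1)$ and $L_m=\widehat{H^m}$.

**Theorem 6.1.** *For $4<b<\frac{33}8$, the pair $\tau_{b,11/4}$ is a stability condition for which no $S^kI$ is semistable.*

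Existence follows from Theorem 4.1 and the next bound.

**Lemma 6.2.** *For $2<w<3$ we have $\Psi_C(w)\ge\frac32w$.*

*Proof.* Let $T=[\mathcal O\otimes V\to E]$ be $\lambda$-balanced, with $2<\lambda<3$. Dividing by the torsion of $E$ preserves this property and does not increase $d$. So we may assume that $E$ is locally free. Put $a_j=h^0(E\otimes H^j)$.

Since $\lambda>2$, we have $\operatorname{Hom}(E,H)=0$. Serre duality then gives $a_{g-2}=d+(g-3)r$. Since $\lambda<3$, we have $\operatorname{Hom}(L_2,T)=0$. So $\operatorname{Hom}(H^2,E)$ embeds in $\operatorname{Hom}(H^0(H^2),H^0(E)/V)$, which gives $a_{-2}\le3(a_0-n)$.

Splitting $\pi_*E$ into line bundles shows that $a_j-a_{j-1}$ is nondecreasing in $j$. For $j\ge0$ it is at least $r$, because $E$ is generically generated. Hence $a_0\le a_{g-2}-(g-2)r=d-r$. As $g\geq4$, we also get
$$a_0-a_{-2}\le\frac{2(a_{g-2}-a_0)}{g-2}=2r+\frac{2(d-r-a_0)}{g-2}\le d+r-a_0.$$
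Therefore $3n\le3a_0-a_{-2}\le a_0+d+r\le2d$. ∎

*Proof of Theorem 6.1.* Put $w=\frac{11}4$ and $\tau=\tau_{b,w}$. Up to shift, the objects $S^kI$ are the $\Theta^jI$ and $\mathbb D\Theta^jI$ with $j\ge0$.

**Step 1: $j\ge2$.** For $1\le m\le g-1$, the evaluation map of $H^m$ has kernel $(H^{-1})^{\oplus m}$. So (2.4) gives
$$\mathcal H^0(\Theta L_m)=L_{g-2}^{\oplus m},\qquad\mathcal H^1(\Theta L_m)=I^{\oplus(m-1)}.$$
As $\Theta$ is left t-exact, every $X\in\mathcal D^{\ge0}$ satisfies $\mathcal H^0(\Theta X)=\mathcal H^0(\Theta\mathcal H^0X)$ and $\mathcal H^1(\Theta\mathcal H^0X)\subset\mathcal H^1(\Theta X)$. Start from $\Theta I=L_{g-1}$ and use $g\ge4$. By induction, $\mathcal H^0(\Theta^jI)$ is a nonzero sum of copies of $L_{g-2}$, and $\mathcal H^1(\Theta^jI)\ne0$.

Since $L_{g-2}$ has $n/r\ge3$, the object $\Theta^jI$ lies in no shift of $\mathcal C(w')$ with $w'<3$. So it is not $\tau$-semistable. The dual $\mathbb D\tau$ is in Case (III) of Section 4: for $\tau$, the object $I$ has phases $>1$, and $P$ lies in the heart with $\Im Z(P)>0$. Its parameter is $w'=w/(w-1)<3$. So $\mathbb D\Theta^jI$ is not $\tau$-semistable either.

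**Step 2: $I$ and $\widehat\omega$.** The object $L_2[-1]\in\mathcal C(w)$ has imaginary part $\frac14$, the least positive value. It receives no map from $\mathcal P(1)\subset\mathcal T_C$, so it is stable. Since $\Re Z(L_2)=b-4>0$, the phase of $L_2$ exceeds $\frac32$.

The objects $I$ and $\widehat\omega$ lie in $\mathbb S^w$ and have $\Re Z\le0$. If semistable, they would have phase at most $\frac32$. But both receive nonzero maps from $L_2$.

**Step 3: $P$ and $\mathbb D\widehat\omega$.** The objects $P$, $L_1$ and $\mathbb D\widehat\omega=[\mathcal O^{\oplus g}\twoheadrightarrow H^{\oplus(g-1)}]$ lie in $\mathbb G^w$. A section of $H$ gives a map $P\to L_1$, and a projection gives a map $\mathbb D\widehat\omega\to L_1$. Their cokernels lie in $\mathbb S^w$, so both maps are surjections in $\mathcal C(w)$. Finally,
$$Z(L_1)=b-2+\tfrac34i,\qquad Z(P)=b+\tfrac74i,\qquad\frac{Z(\mathbb D\widehat\omega)}{g-1}=b-2+\Big(\tfrac{11}4-\tfrac g{g-1}\Big)i.$$
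The first number has strictly smaller argument than the other two. So the quotient $L_1$ destabilises both objects. ∎
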